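\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\opt}{opt}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf Minimum Weight Perfect Matchings\\ in Matrix Multiplication Time, Without Blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an undirected graph with $n$ vertices and integer edge weights in $[-W,W]$. Cygan, Gabow and Sankowski proved that a minimum weight perfect matching can be found in $\tilde O(Wn^\omega)$ time, with high probability. Their proof, like its later simplification by Gabow and Sankowski, recovers the blossoms of an optimum dual solution and then calls an algorithm for unweighted matching.

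We give a short proof that needs no duality, no blossoms, no Baur-Strassen theorem and no other matching algorithm. We delete edges greedily, a star at a time, whenever this leaves the optimum unchanged. After $O(\log n)$ rounds of $2n$ tests only the matching is left, and block elimination performs a whole round within the time bound for a single determinant. The algorithm has one black box, a standard routine for kernels of polynomial matrices, which takes the place of Storjohann's algorithm in the earlier proofs.

The same argument finds a perfect matching of any prescribed weight in $\tilde O(Wn^\omega)$ time. Up to logarithmic factors, this answers a question of Sato and Yamaguchi.
\end{abstract}

\section{Introduction}

Fast matrix multiplication often yields the value of an optimum more readily than a solution that attains it. Weighted matching is a typical case. The minimum weight of a perfect matching can be read from the determinant of one polynomial matrix~\cite{KUW}, and Storjohann's algorithm~\cite{Sto} computes this determinant in $\tilde O(Wn^\omega)$ time.\footnote{Here $W\ge1$ bounds the absolute values of the weights, $\tilde O$ hides factors polynomial in $\log n$ and $\log W$, and $\omega\ge2$ is a constant such that $n\times n$ matrices can be multiplied in $\tilde O(n^\omega)$ field operations. ``With high probability'' means with probability $1-O(n^{-c})$, for any constant $c\ge 1$ chosen in advance.} The difficulty is to produce the edges of the matching within the same bound. We show that the most direct method, deleting edges that are not needed, can be made fast enough. This has two consequences.

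\paragraph{Finding Minimum Weight Perfect Matchings}
We give a new proof of the matching theorem of Cygan, Gabow and Sankowski~\cite{CGS}: a minimum weight perfect matching of a general graph can be found in $\tilde O(Wn^\omega)$ time, with high probability (Theorem~\ref{thm:main}). The bipartite case is due to Sankowski~\cite{San}. The results of~\cite{CGS} on shortest cycles and diameter are not discussed here.

The proof in~\cite{CGS} uses the Baur-Strassen theorem to find all edges that lie in optimum matchings. It then shows that Edmonds' linear program~\cite{Edm} has a special dual solution, whose blossoms can be recovered from the weights of almost perfect matchings. Finally it runs an unweighted matching algorithm~\cite{MS,Har} on each blossom. The simplest earlier proof that we know is by Gabow and Sankowski~\cite{GS}, and builds on Gabow's interpretation of the dual variables~\cite{Gab}. It reaches the blossoms more directly, but it too has three stages: vertex duals, blossoms, and unweighted matching. Our proof has none of them; see Table~\ref{tab}. Its combinatorial part uses only the fact that a matching has at most one edge at each vertex.

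Our algorithm is Monte Carlo, as is the one in the theorem of~\cite{CGS}. It does not output a dual solution. The algorithm of~\cite{GS} does, and so it is also Las Vegas.

\paragraph{Finding Perfect Matchings of Prescribed Weight}
Since no duals are involved, it does not matter that the weight we aim for is the smallest one. We find a perfect matching of any given weight in $\tilde O(Wn^\omega)$ time (Theorem~\ref{thm:exact}). For weights $0$ and $1$, Sato and Yamaguchi~\cite{SY} decide existence in $O(n^\omega)$ field operations, and construct the matching in $O(n^{\omega+1})$. They ask whether the construction can also be done in $O(n^\omega)$. We obtain this bound up to logarithmic factors.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.3cm}|p{4.1cm}|p{7.4cm}|}\hline
Author & Algebraic algorithms & Matching theory\\ \hline
Cygan, Gabow and Sankowski (2012)~\cite{CGS} & determinants and linear systems over $K[y]$; Baur-Strassen & Edmonds' duality; canonical partition; balanced critical duals; unweighted matching algorithm\\ \hline
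Gabow and Sankowski (2013)~\cite{GS} & determinants and linear systems over $K[y]$ & critical graphs; shrinking procedure of~\cite{Gab}; blossom tree; unweighted matching algorithm\\ \hline
this paper & kernels and products over $K[y]$ & Lemma~\ref{lem:halving}\\ \hline
\end{tabular}
\caption{Ingredients of the $\tilde O(Wn^\omega)$ algorithms for general graphs. All three also use the Tutte matrix and the Schwartz-Zippel lemma.}
\label{tab}
\end{table}

\subsection{The Framework}

Testing the edges one by one would take up to $\Theta(n^2)$ determinants. Two observations reduce the cost.

First, deleting any number of edges at one vertex changes the Tutte matrix by a matrix of rank at most two, just as deleting a single edge does. If we split the edges at a vertex into two halves, one half can be spared. Thus $O(\log n)$ rounds of $2n$ tests suffice, and the candidates for deletion are known when a round begins.

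Second, a round amounts to going down the rows of an $O(n)\times O(n)$ polynomial matrix, two at a time, and deciding whether to replace them. While we work on one half of the rows, the other half is fixed and can be eliminated. This halves the dimension and does not increase the sum of the column degrees. So the round splits into two problems of half the size.

Both steps have precedents. Greedy deletion organized by divide and conquer is the method of Harvey~\cite{Har} for unweighted matching, and of Cheung, Lau and Leung~\cite{CLL} for linear matroid parity. They maintain parts of an inverse matrix under low-rank updates. With weights this inverse can have $\Theta(Wn^3)$ coefficients, which is too many. Discarding one of two classes of edges at a vertex appears in~\cite{SY}, where the classes are the two weights and each test is a new determinant computation. Recursive elimination by kernel bases is due to Jeannerod and Villard~\cite{JV}, and was extended to non-generic matrices for inversion~\cite{ZLS15} and for determinants~\cite{LNZ}. Van den Brand and Saranurak~\cite{BS} brought it to graph algorithms, for distance oracles. What we add is that rows can be exchanged adaptively \emph{during} this elimination, and that halving stars reduces matching to $O(\log n)$ such eliminations.

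Sections~\ref{sec:prelim} and~\ref{sec:defs} state the tools and the notation. Section~\ref{sec:rows} treats row replacements, and Section~\ref{sec:matching} proves the main theorem. Section~\ref{sec:exact} gives the extension to prescribed weights.

\section{Preliminaries}
\label{sec:prelim}

The proof of the main theorem quotes three known facts.

\paragraph{Kernels of Polynomial Matrices}
Let $K$ be a field. Ranks of matrices over $K[y]$ are taken over the field $K(y)$. The \emph{degree} of a column is the largest degree of its entries, and is $0$ for a zero column. The \emph{degree sum} of a matrix is the sum of the degrees of its columns. We write $[X;Y]$ for the matrix with $X$ on top of $Y$.

\begin{theorem}[Zhou, Labahn and Storjohann '12~\cite{ZLS12}]
\label{thm:kernel}
Let $X\in K[y]^{k\times 2k}$ have rank $k$, let $Y\in K[y]^{2k\times 2k}$, and let $[X;Y]$ have degree sum at most $D$, where $D\ge k$. A deterministic algorithm computes, in $\tilde O(k^{\omega-1}D)$ operations in $K$, a matrix $N\in K[y]^{2k\times k}$ and the product $YN$, such that
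\begin{itemize}
\item $N$ has rank $k$ and $XN=0$,
\item $YN$ has degree sum at most $D$.
\end{itemize}
\end{theorem}

To compare this with~\cite{ZLS12}, let $s=(s_1,\dots,s_{2k})$ be the column degrees of $[X;Y]$. The matrix $N$ is an $s$-minimal kernel basis of $X$, computed by their Theorem~4.1. Column $l$ of $YN$ has degree at most $\max_j(s_j+\deg N_{j,l})$, and their Theorem~3.4 says that these maxima add up to at most $\sum_j s_j$. The product is computed by their Theorem~3.7. The three statements are also recalled, and combined in the same way, in~\cite[Theorems~2.1 and~2.5, proof of Proposition~3.3]{LNZ}.

\paragraph{Pfaffians}
Let $A$ be a skew-symmetric $n\times n$ matrix with zero diagonal over a commutative ring, with $n$ even. Cayley's identity (see~\cite[Chapter~8]{LP}) states that
\begin{equation}
\label{eq:pf}
\det A=(\pf A)^2,\qquad\text{where}\quad \pf A=\sum_M \pm\prod_{uv\in M,\ u<v}A_{u,v}.
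\end{equation}
The sum is over the perfect matchings $M$ of the complete graph on $\{1,\dots,n\}$, and each sign depends only on $M$.

\paragraph{Schwartz-Zippel Lemma}
A non-zero multivariate polynomial of total degree $d$ over $\mathbb Z_p$, with $p$ prime, vanishes at a uniformly random point with probability at most $d/p$~\cite{Sch,Zip}.

In the graph algorithms $K=\mathbb Z_p$, for a prime $p$ between $n^{c+3}$ and $2n^{c+3}$. Testing random integers finds such a prime in $\tilde O(1)$ time with high probability, and a field operation takes $\tilde O(1)$ time.

\section{Definitions: Graphs and Their Matrices}
\label{sec:defs}

The input is a simple undirected graph $G=(V,E)$, with $V=\{1,\dots,n\}$ and $n$ even, together with integer weights $w(e)\in[-W,W]$. Adding $W$ to every edge adds $nW/2$ to every perfect matching, so we assume from now on that $w(e)\in[0,2W]$. A \emph{perfect matching in} $H\subseteq E$ is a subset of $H$ with exactly one edge at each vertex of $V$. Let $\opt(H)$ be the least weight of a perfect matching in $H$, or $\infty$ if there is none.

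Choose $x_e\in K$ for each edge $e$, independently and uniformly at random. These values are chosen once and never changed. Let $\chi_v\in K^n$ be the $v$th unit column vector. The \emph{weighted Tutte matrix}~\cite{Tut,KUW} of $H\subseteq E$ is
\[
A(H)=\sum_{uv\in H,\ u<v}x_{uv}\,y^{w(uv)}\,(\chi_u\chi_v^T-\chi_v\chi_u^T)\ \in K[y]^{n\times n}.
\]
For $f\in K[y]$, let $\ord f$ be the least exponent of $y$ that occurs in $f$, with $\ord 0=\infty$. This function is additive on products, so $\ord(f/g)=\ord f-\ord g$ extends it to $K(y)$.

\section{Performing Row Replacements}
\label{sec:rows}

In this section $K$ is any field. The rows of a $2k\times2k$ matrix $B$ are grouped into consecutive pairs $B_1,\dots,B_k$. For $J\subseteq\{1,\dots,k\}$, the pairs with indices in $J$ form the submatrix $B_J$.

\begin{definition}[{\bf sweep}]
Let $B,C\in K[y]^{2k\times2k}$ with $\det B\ne0$. A \emph{sweep} of $(B,C)$ consists of steps $i=1,\dots,k$. In step $i$, let $B'$ be the current matrix $B$ with $B_i$ replaced by $C_i$. A \emph{rule} is shown the ratio
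\[
\rho_i=\det B'/\det B\ \in K(y).
\]
It either \emph{accepts}, and then $B$ becomes $B'$, or \emph{rejects}, and then $B$ is unchanged. The rule may use what it saw in earlier steps. It must reject if $\rho_i=0$.
\end{definition}

The last condition keeps $B$ non-singular. The next lemma removes rows that stay fixed. It multiplies all determinants by a common factor, which we never need to compute, since the rule sees only ratios.

\begin{lemma}
\label{lem:eliminate}
Let $X\in K[y]^{k\times2k}$ and $N\in K[y]^{2k\times k}$ have rank $k$, with $XN=0$. There is a non-zero $\gamma\in K(y)$ such that $\det(ZN)=\gamma\det[X;Z]$ for every $Z\in K[y]^{k\times2k}$.
\end{lemma}

\begin{proof}
Choose $P\in K(y)^{2k\times k}$ with $XP=I$, and let $\gamma=\det\begin{pmatrix}P&N\end{pmatrix}$. If $Pa+Nb=0$, then multiplying by $X$ gives $a=0$, and hence $b=0$. So $\gamma\ne0$. Now take determinants in
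\[
\begin{pmatrix}X\\ Z\end{pmatrix}\begin{pmatrix}P&N\end{pmatrix}
=\begin{pmatrix}I&0\\ ZP&ZN\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\If{$k=1$}
  \State Show $\det C/\det B$ to the rule, and return its decision.
\EndIf
\For{$J=\{1,\dots,k/2\}$ and then $J=\{k/2+1,\dots,k\}$}
  \State Let $X$ consist of the rows of $B$ outside $B_J$.
  \State Apply Theorem~\ref{thm:kernel} to $X$ and $Y=[B_J;C_J]$, obtaining $B_JN$ and $C_JN$.
  \State Call \textsc{Sweep}$(B_JN,C_JN)$ to get the decisions for the steps in $J$.
  \State Set $B_i\gets C_i$ for every accepted step $i\in J$.
\EndFor
\State Return the $k$ decisions.
\end{algorithmic}
\caption{\textsc{Sweep}$(B,C)$ performs a sweep of two $2k\times2k$ matrices, for $k$ a power of two.}
\label{alg:sweep}
\end{algorithm}

\begin{theorem}
\label{thm:sweep}
If the entries of $B$ and $C$ have degree at most $d$, where $d\ge1$, then a sweep of $(B,C)$ can be performed in $\tilde O(dk^\omega)$ operations in $K$, apart from the work of the rule. Each $\rho_i$ is given as a quotient of two polynomials of degree $O(dk)$.
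\end{theorem}

\begin{proof}
We may assume that $k$ is a power of two: extend both matrices by an identity block on the diagonal, and reject in the added steps. Fix $D=2kd$ for this initial value of $k$. We show, by induction on the dimension, that Algorithm~\ref{alg:sweep} performs the sweep whenever $\det B\neq0$, $k\le D$, and $[B;C]$ has degree sum at most $D$.

This is clear for $k=1$, and the two determinants then have degree at most $D$. For $k>1$, consider one pass of the loop. The current $B$ is non-singular, so the $k\times 2k$ matrix $X$ has rank $k$. Every row of $[X;Y]$ is a row of the input $[B;C]$, so $[X;Y]$ has degree sum at most $D$. Thus Theorem~\ref{thm:kernel} applies, and $YN=[B_JN;C_JN]$ again has degree sum at most $D$.

The steps in $J$ do not change $X$. Up to a fixed permutation of the rows, every matrix that they consider has the form $[X;Z]$, where each pair of rows of $Z$ comes from $B_J$ or $C_J$. The same choice of pairs from $B_JN$ and $C_JN$ gives $ZN$. By Lemma~\ref{lem:eliminate}, $B_JN$ is non-singular, and the sweep of $(B_JN,C_JN)$ shows the rule exactly the ratios of the steps in $J$. This completes the induction.

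At depth $j$ of the recursion there are $2^j$ calls. Each uses $\tilde O((k/2^j)^{\omega-1}D)$ operations of its own, also at the leaves, where we use fast polynomial multiplication. Since $\omega\ge2$, each of the $1+\log_2k$ levels costs $\tilde O(k^{\omega-1}D)=\tilde O(dk^\omega)$.
\end{proof}

\section{Minimum Weight Perfect Matching}
\label{sec:matching}

We first describe the deletion procedure, assuming that its tests are answered for us. We then express each of its rounds as a sweep, and finally bound the error probability and the time.

\subsection{Halving the Stars}

Let $\cM$ be a nonempty family of perfect matchings of $G$. Call a set of edges \emph{good} if it contains a member of $\cM$. We assign each edge to its smaller endpoint, so that any $H\subseteq E$ is partitioned into the stars $H_u=\{uv\in H: v>u\}$, $u\in V$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State $H\gets E$.
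\For{each of $\lceil\log_2n\rceil+1$ rounds}
  \State For each $u\in V$, let $F_{2u-1}$ be the first $\lceil|H_u|/2\rceil$ edges of $H_u$, and let $F_{2u}$ be the rest.
  \For{$i=1,\dots,2n$}
    \State If $H\setminus F_i$ is good, set $H\gets H\setminus F_i$.
  \EndFor
\EndFor
\State Return $H$.
\end{algorithmic}
\caption{Finds a member of $\cM$. The edges are listed in a fixed order.}
\label{alg:halving}
\end{algorithm}

\begin{lemma}
\label{lem:halving}
Algorithm~\ref{alg:halving} returns a member of $\cM$.
\end{lemma}

\begin{proof}
The set $H$ is always good. Consider a round, and take $M\in\cM$ that is contained in $H$ at the end of the round. If $F_i$ is disjoint from $M$, then $H\setminus F_i$ contained $M$ when it was tested, so $F_i$ was deleted. Hence every surviving $F_i$ meets $M$.

Since $M$ has only one edge at $u$, at most one of $F_{2u-1}$ and $F_{2u}$ survives. So a round reduces $|H_u|$ to at most $\lceil|H_u|/2\rceil$, and $|H_u|\le1$ when the last round begins. In that round every surviving $F_i$ is a single edge, which lies in $M$. Thus $H=M$.
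\end{proof}

\subsection{Algebraic Tests}

The first lemma is standard~\cite{KUW}. It turns a test into a question about a determinant.

\begin{lemma}
\label{lem:order}
For each fixed $H\subseteq E$, we have $\ord\det A(H)=2\opt(H)$ with probability at least $1-n/(2p)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pf}, the coefficient of $y^t$ in $\pf A(H)$ is
\begin{equation}
\label{eq:coef}
\sum_{M}\pm\prod_{e\in M}x_e,
\end{equation}
where $M$ ranges over the perfect matchings of weight $t$ in $H$. For $t<\opt(H)$ the sum is empty, which also settles the case $\opt(H)=\infty$. For $t=\opt(H)<\infty$ it is a non-zero polynomial of degree $n/2$ in the $x_e$, because different matchings give different monomials. It therefore vanishes with probability at most $n/(2p)$. Finally, $\ord\det A(H)=2\ord\pf A(H)$.
\end{proof}

The second lemma gives each star its own pair of rows.

\begin{lemma}
\label{lem:round}
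Consider a round of Algorithm~\ref{alg:halving} that starts with $\det A(H)\ne0$. Suppose that the deletion of $F_i$ is decided by a rule that is shown
\[
\rho_i=\det A(H\setminus F_i)/\det A(H),
\]
for the current set $H$, and that never deletes when $\rho_i=0$. Then the round can be performed in $\tilde O(Wn^\omega)$ time, apart from the work of the rule. Each $\rho_i$ is given as a quotient of two polynomials of degree $O(nW)$.
\end{lemma}

\begin{proof}
For $i\in\{2u-1,2u\}$, let $a_i=\sum_{uv\in F_i}x_{uv}y^{w(uv)}\chi_v$. Then
\[
A(F_i)=\chi_ua_i^T-a_i\chi_u^T=L_iR_i,\qquad\text{where}\quad
L_i=\begin{pmatrix}\chi_u&-a_i\end{pmatrix},\quad
R_i=\begin{pmatrix}a_i^T\\ \chi_u^T\end{pmatrix}.
\]
For $z\in\{0,1\}^{2n}$, define the $5n\times5n$ matrix
\[
B(z)=\begin{pmatrix}
I_2&&&z_1R_1\\
&\ddots&&\vdots\\
&&I_2&z_{2n}R_{2n}\\
-L_1&\cdots&-L_{2n}&0
\end{pmatrix}.
\]
Its entries have degree at most $2W$. Adding $L_i$ times the $i$th block row to the last block row, for every $i$, shows that
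\[
\det B(z)=\det\Big(\sum_iz_iL_iR_i\Big)=\det A\Big(\bigcup_{i:\,z_i=1}F_i\Big).
\]
Now sweep $B=B(1,\dots,1)$ and $C=B(0,\dots,0)$. We have $\det B=\det A(H)\ne0$. For $i\le 2n$, step $i$ proposes to change $z_i$ from $1$ to $0$, that is, to delete $F_i$, and its ratio is $\rho_i$. The last $n/2$ steps propose no change, and we reject them. Theorem~\ref{thm:sweep}, with $k=5n/2$ and $d=2W$, gives the bounds.
\end{proof}

\subsection{The Final Algorithm}

\begin{theorem}
\label{thm:main}
Suppose that an undirected graph has $n$ vertices, integer edge weights in $[-W,W]$, and at least one perfect matching. Then a perfect matching of minimum weight can be found in $\tilde O(Wn^\omega)$ time, with high probability.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:halving}, performing each round by Lemma~\ref{lem:round} with the rule
\[
\text{delete $F_i$ if and only if $\ord\rho_i=0$.}
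\]
This rule takes $\tilde O(nW)$ time per step, and it does not delete when $\rho_i=0$. There are $O(\log n)$ rounds, so the total time is $\tilde O(Wn^\omega)$. (Lemma~\ref{lem:round} can fail to apply only if $\det A(E)=0$. To cover this case, we abort if a subroutine fails or the time bound is exceeded.)

For correctness, let $\cM$ be the family of minimum weight perfect matchings. Consider the \emph{ideal run} of Algorithm~\ref{alg:halving}, in which every test is answered correctly. Let $\cH$ consist of $E$ and the $O(n\log n)$ sets $H\setminus F_i$ tested in this run. The family $\cH$ does not depend on the values $x_e$. By Lemma~\ref{lem:order} and the union bound, with probability $1-O(n^2\log n/p)=1-O(n^{-c})$ we have
\[
\ord\det A(H')=2\opt(H')\qquad\text{for all }H'\in\cH.
\]
Assume that this holds. In particular $\det A(E)\ne0$. Suppose that our run has agreed with the ideal run up to the test of some $F_i$. Then both $H$ and $H\setminus F_i$ belong to $\cH$, and $\opt(H)=\opt(E)$. Hence
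\[
\ord\rho_i=2\big(\opt(H\setminus F_i)-\opt(E)\big),
\]
which is zero exactly when $H\setminus F_i$ is good. So the two runs agree on this test too, and by induction on all tests. By Lemma~\ref{lem:halving}, the output is a minimum weight perfect matching.
\end{proof}

\section{Perfect Matchings of Prescribed Weight}
\label{sec:exact}

To aim at another weight we only change the rule. We use two more standard routines. The determinant of an $n\times n$ polynomial matrix of degree $d\ge1$ can be computed in $\tilde O(dn^\omega)$ operations~\cite[Theorem~1.1]{LNZ}. In odd characteristic, a power series with constant term $1$ has a unique square root with constant term $1$, and Newton iteration gives its first $D$ coefficients in $\tilde O(D)$ operations~\cite[Chapter~9]{GG}.

\begin{theorem}
\label{thm:exact}
Given an undirected graph with $n$ vertices and integer edge weights in $[-W,W]$, and an integer $t$, we can find a perfect matching of weight exactly $t$, or report that there is none, in $\tilde O(Wn^\omega)$ time, with high probability.
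\end{theorem}

\begin{proof}
Add $nW/2$ to $t$, to account for the shift in Section~\ref{sec:defs}. Let $\cM$ be the family of perfect matchings of weight $t$. Say that $H$ \emph{passes} if the coefficient~\eqref{eq:coef} of $y^t$ in $\pf A(H)$ is non-zero. A set that contains no member of $\cM$ never passes. A fixed set that contains one passes with probability at least $1-n/(2p)$.

From $\delta=\det A(H)$ we can decide in $\tilde O(nW)$ time whether $H$ passes. If $\delta=0$, it does not. Otherwise $\pf A(H)=\beta y^ah$, where $\beta\in K$ is non-zero and $h$ is a polynomial of degree at most $nW$ with $h(0)=1$. The lowest term of $\delta$ is $\beta^2y^{2a}$. Dividing by it gives $h^2$, and the square root routine gives $h$. The set passes exactly when $y^{t-a}$ occurs in $h$.

Compute $\det A(E)$, and report that there is no solution if $E$ does not pass. Otherwise run Algorithm~\ref{alg:halving} using Lemma~\ref{lem:round}, with a rule that stores the current $\det A(H)$. In step $i$ it computes $\det A(H\setminus F_i)=\rho_i\det A(H)$, by one multiplication and one exact division of polynomials of degree $O(nW)$. It deletes $F_i$ if and only if $H\setminus F_i$ passes. The rule uses $\tilde O(Wn^2)$ time in total. If $\cM$ is nonempty, the union bound from the proof of Theorem~\ref{thm:main} shows that with high probability $E$ passes and this run agrees with the ideal run. By Lemma~\ref{lem:halving}, it then returns a member of $\cM$.
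\end{proof}

\end{document}
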